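\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\bar}{\overline}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[An elementary proof of the probabilistic Tits alternative]
{An elementary proof of the probabilistic Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Shalev showed that, among finitely generated linear groups,
only the virtually solvable ones have a probabilistic identity. They deduced
that random elements of the profinite completion of any other finitely
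generated linear group are almost surely free generators of a free group.

We give a short proof, valid over every field. It rests on two minimal
choices: an algebraic set that is minimal subject to having positive
measure, and a limit of group elements that has minimal rank. It uses no
group schemes, no local fields, no structure theory of semisimple groups,
and no earlier theorem on free subgroups or word maps.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Tits \cite{T}, a finitely generated linear group $\Gamma$
that is not virtually solvable contains a nonabelian free group. Following
work of Dixon, Pyber, Seress and Shalev \cite{DPSS}, Breuillard and Gelander
\cite{BG} found a finitely generated free group that is dense in the
profinite completion $\widehat\Gamma$. Larsen and Shalev \cite{LS} then
showed that freeness in $\widehat\Gamma$ is typical. Our aim is to give a
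simpler proof of their result.

A residually finite group $\Gamma$ is called \emph{randomly free} if, for
each $n\ge1$, Haar almost every $n$-tuple in $\widehat\Gamma^n$ is a free
basis of the abstract subgroup it generates.

\begin{thm}[Larsen--Shalev]
\label{tits}
A finitely generated linear group, over an arbitrary field, is randomly free
unless it is virtually solvable.
\end{thm}

This is a consequence of a statement about one word at a time. For a word
$w$ in the free group $F_n$ and a finite group $Q$, write $P_Q(w)$ for the
proportion of $n$-tuples in $Q^n$ at which $w$ equals $1$. A word $w\neq1$ is
a \emph{probabilistic identity} of $\Gamma$ if $\inf_Q P_Q(w)>0$, where $Q$
runs over the finite quotients of $\Gamma$. This infimum is the Haar measure
of the solution set of $w=1$ in $\widehat\Gamma^n$. A word $w\ne 1$ is a
\emph{coset identity} of $\Gamma$ if it equals $1$ on
$\Delta\gamma_1\times\cdots\times\Delta\gamma_n$ for some subgroup $\Delta$
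of finite index and some $\gamma_i\in\Gamma$. It is an \emph{identity} if we
can take $\Delta=\Gamma$.

The main theorem of \cite{LS} reads as follows.

\begin{thm}[Larsen--Shalev]
\label{main}
For a finitely generated linear group $\Gamma$ over an arbitrary field,
having a probabilistic identity is equivalent to being virtually solvable.
\end{thm}

We first recover the other results of the preprint version of \cite{LS}.
If $\Gamma$ is not virtually solvable, Theorem~\ref{main} says that each
$1\neq w\in F_n$ has a null solution set in $\widehat\Gamma^n$. There are
countably many words, so Theorem~\ref{tits} follows.

Next, suppose a group has a solvable normal subgroup of index $m$ and derived
length $k$, and let $\delta_k$ be the $k$th derived word. Then
$\delta_k(x_1^m,\ldots,x_{2^k}^m)$ is an identity of the group; it is a
non-trivial word because the $x_i^m$ freely generate a free group. This
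proves the easy direction of Theorem~\ref{main}. Combined with the other
direction, it gives:

\begin{cor}
For finitely generated linear groups, the existence of a probabilistic
identity implies the existence of an identity.
\end{cor}

Finally, the value $1$ plays no special role.

\begin{thm}[Larsen--Shalev]
\label{fibers}
Let $1\ne w\in F_n$ and $\e>0$. A finitely generated linear group is
virtually solvable if, on each of its finite quotients, $w$ takes some value
with probability at least $\e$.
\end{thm}

Indeed, the non-trivial word $v=w(x_1,\ldots,x_n)\,w(x_{n+1},\ldots,x_{2n})^{-1}$
then has $P_Q(v)\ge\e^2$ for every finite quotient $Q$, and
Theorem~\ref{main} applies. In particular, all fibers of $w$ on
$\widehat\Gamma^n$ are null when $\Gamma$ is not virtually solvable.

Several proofs of Theorem~\ref{main} are known. The one in \cite{LS} extends
a semisimple quotient of the Zariski closure of $\Gamma$ to a group scheme.
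By Noetherian induction and B.~H.~Neumann's covering theorem, it shows that
$w$ is constant on a connected component. It then excludes this using root
systems and Borel's theorem on word maps \cite{Bo}. Another route goes
through word probabilities in finite groups with large simple composition
factors \cite{LS2}. More recently, Kionke, Otmen, Toti, Vannacci and Weigel
\cite[\S3]{KOTVW} gave an analytic proof. They embed $\Gamma$ in a compact
group over a local field, obtain a coset identity by Weierstrass preparation,
and conclude with the topological Tits alternative of \cite{BG}.

We keep the two-step plan of \cite{LS} and \cite{KOTVW}, and prove both steps
directly. First, an algebraic set that is minimal subject to having positive
measure has only finitely many translates, so it is open. This gives a coset
identity. Second, we let the variables in that identity degenerate to
operators of rank one in an irreducible representation of the identity
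component of the Zariski closure. In general position their product has rank
one, while the identity forces it to be scalar. So the representation is
one-dimensional, and the identity component is triangular.

The first step streamlines the idea, due to Larsen and Shalev, of
intersecting a closed set with its translates. The minimal choice is a
classical device from random matrix products (cf.\ \cite{F}), and the use of
a single compact local ring follows \cite{KOTVW}. The main simplification is
in the second step, whose ingredients also have precedents. Minimal rank
arguments are standard for matrix semigroups \cite{RR}.
Lemma~\ref{rankone} is an algebraic analogue of the existence of
simultaneously proximal elements \cite{T,AMS}, and could also be deduced from
highest weight theory. Multiplying rank one operators in general position is
a limiting form of the ping-pong argument of \cite{T}; compare the work on
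identities with constants in \cite{GM,To,LS3}.

\section{Proof of Theorem \ref{main}}

Apart from Haar measure and the basic properties of the Zariski topology, we
use the following textbook facts.

\begin{enumerate}
\item[(a)] Polynomial rings in finitely many variables over a Noetherian ring
are Noetherian. If $\m$ is a maximal ideal of a finitely generated domain
$A$, then the rings $A/\m^k$ are finite, and $\varprojlim A/\m^k$ is a
Noetherian ring containing $A$
\cite[7.5, Exercise~7.6, 10.18, 10.26]{AM}.
\item[(b)] The identity component of a linear algebraic group is an
irreducible normal subgroup of finite index, contained in every closed
subgroup of finite index \cite[\S7.3]{Hu}.
\item[(c)] Over an algebraically closed field, every regular function on an
irreducible projective variety is constant \cite[I.3.4]{Ha}.
\end{enumerate}

The statement of the first step is known; see Theorem~1.4 in the published
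version of \cite{LS}, and \cite[\S3]{KOTVW}.

\begin{prop}
\label{coset}
Every probabilistic identity $w\in F_n$ of a finitely generated linear group
$\Gamma$ is a coset identity.
\end{prop}

\begin{proof}
Replacing each matrix $g$ by $\mathrm{diag}(g,(\det g)^{-1})$, we may assume
that $\Gamma\le\SL_d(A)$, where $A$ is the domain generated by the entries of
finitely many generators. Choose a maximal ideal $\m$ of $A$, and put
$R=\varprojlim A/\m^k$. Let $\bar\Gamma$ be the closure of $\Gamma$ in the
profinite group $\SL_d(R)$, and let $\mu$ be the Haar probability measure on
$\bar\Gamma^n$. The groups $\Gamma$ and $\bar\Gamma$ have the same finite
image $\Gamma_k$ in $\SL_d(A/\m^k)$. Hence
$W=\{x\in\bar\Gamma^n : w(x)=1\}$ satisfies
$$\mu(W)=\lim_{k\to\infty}P_{\Gamma_k}(w)>0.$$

Call a subset of $\bar\Gamma^n$ \emph{algebraic} if it is the common zero set
of a family of polynomials over $R$ in the matrix entries. Algebraic sets are
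closed, and their intersections and left translates are algebraic. By (a)
they satisfy the descending chain condition. The set $W$ is algebraic, since
inversion on $\SL_d$ is polynomial. So $W$ contains a set $X$ that is minimal
among algebraic sets of positive measure.

Every left translate of $X$ is minimal as well, so two distinct translates
meet in a null set. There are therefore at most $1/\mu(X)$ translates, and
$S=\{g\in\bar\Gamma^n : gX=X\}$ has finite index. Since $X$ is closed, the
subgroup $S$ is closed, and hence open. Thus $X=SX$ is open and non-empty.
It therefore contains $N\gamma_1\times\cdots\times N\gamma_n$ for some open
subgroup $N\le\bar\Gamma$ and, by density, some $\gamma_i\in\Gamma$. Take
$\Delta=N\cap\Gamma$.
\end{proof}

From now on we work over an algebraically closed field $K$, with the Zariski
topology. Let $H$ be a connected linear algebraic group, let
$\rho_1,\ldots,\rho_l\colon H\to\GL(V)$ be irreducible finite-dimensional
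rational representations, and let $e_1,\ldots,e_l\in\{\pm1\}$. Put
$\sigma_j(h)=\rho_j(h)^{e_j}$. For either sign we have
\begin{gather}
\sigma_j(hah)=\sigma_j(h)\sigma_j(a)\sigma_j(h)\quad\text{for all }a,h\in H,
\label{pal}\\
\sigma_j(H)v\text{ spans }V\quad\text{for all }0\ne v\in V.
\label{span}
\end{gather}
By (\ref{span}), if $p,q\in\End V$ are non-zero, then $p\,\sigma_j(a)\,q\ne0$
for some $a\in H$.

Let $\PP$ be the projective space of $\End V$, and let $Y$ be the closure of
the image of
$$\iota\colon H\to\PP^l,\qquad \iota(h)=([\sigma_1(h)],\ldots,[\sigma_l(h)]).$$

\begin{lem}
\label{rankone}
There is a point $([p_1],\ldots,[p_l])\in Y$ such that every $p_j$ has rank
one.
\end{lem}

\begin{proof}
Choose $y=([p_1],\ldots,[p_l])\in Y$ so that the sum of the ranks
$r_j=\rank p_j$ is minimal. Since $H$ is irreducible, (\ref{span}) shows that
$$U=\{a\in H : p_j\sigma_j(a)p_j\ne0\text{ for all }j\}$$
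is open and dense. For $a\in U$, the formula
$([z_j])_j\mapsto([z_j\sigma_j(a)z_j])_j$ defines a morphism on an open
subset of $\PP^l$ containing $y$ and $\iota(H)$. By (\ref{pal}) it maps
$\iota(H)$ into itself, so by continuity
$$y_a:=([p_j\sigma_j(a)p_j])_j\in Y.$$
The closure $Z\subseteq Y$ of $\{y_a : a\in U\}$ is an irreducible projective
variety, because $U$ is irreducible.

Consider the subspace $E_j=\Hom(V/\ker p_j,\,p_jV)$ of $\End V$. Choose bases
to identify it with the $r_j\times r_j$ matrices, and let $D_j$ be the
determinant on it. Every point $([z_j])_j\in Z$ has $z_j\in E_j$ for all $j$,
since this closed condition holds at each $y_a$. So $\rank z_j\le r_j$ for
all $j$, and minimality forces equality. That is, $D_j(z_j)\ne0$ throughout
$Z$.

Now fix $j$. For each linear form $f$ on $E_j$, the function
$f(z_j)^{r_j}/D_j(z_j)$ is regular on $Z$, hence constant by (c). In
particular, the same linear forms vanish on $z_j$ at all points of $Z$. So
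the coordinate $[z_j]$ takes a single value $[q]$ on $Z$. Thus
$p_j\sigma_j(a)p_j\in Kq$ for all $a\in U$, and by density for all $a\in H$.
Pick $u\in V$ with $p_ju\ne0$. The vectors $p_j\sigma_j(a)p_ju$ span $p_jV$
by (\ref{span}), and they are all multiples of $qu$. Hence $r_j=1$.
\end{proof}

\begin{prop}
\label{solvable}
Let $G\le\GL_d(K)$ be an algebraic group with identity component $H$, and let
$g_1,\ldots,g_n\in G$. If a word $1\ne w\in F_n$ equals $1$ on
$Hg_1\times\cdots\times Hg_n$, then $H$ is solvable.
\end{prop}

\begin{proof}
Let $\rho\colon H\to\GL(V)$ be any composition factor of the $H$-module
$K^d$. It suffices to show that $\dim V=1$, for then $H$ is triangular in a
suitable basis.

Write $w=x_{i_1}^{e_1}\cdots x_{i_l}^{e_l}$ in reduced form, with $l\ge1$ and
$e_j=\pm1$. Moving the $g_i$ to the right gives
$$w(h_1g_1,\ldots,h_ng_n)
=\Bigl(\prod_{j=1}^l(c_jh_{i_j}c_j^{-1})^{e_j}\Bigr)\,w(g_1,\ldots,g_n),$$
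where the $c_j\in G$ do not depend on the $h_i$. As $H$ is normal in $G$, each
$\rho_j(h)=\rho(c_jhc_j^{-1})$ is an irreducible representation of $H$. With
$\sigma_j(h)=\rho_j(h)^{e_j}$, the hypothesis gives
\begin{equation}
\label{law}
\sigma_1(h_{i_1})\cdots\sigma_l(h_{i_l})=1
\quad\text{for all }h_1,\ldots,h_n\in H.
\end{equation}
Let $p_1,\ldots,p_l$ be the rank one operators given by Lemma~\ref{rankone}.

For $a_1,b_1,\ldots,a_n,b_n\in H$, put
$$(L_j,R_j)=\begin{cases}
(\sigma_j(a_{i_j}),\,\sigma_j(b_{i_j}))&\text{if }e_j=1,\\
(\sigma_j(b_{i_j}),\,\sigma_j(a_{i_j}))&\text{if }e_j=-1.
\end{cases}$$
Substituting $h_i=a_ihb_i$ in (\ref{law}), we get
\begin{equation}
\label{sandwich}
\prod_{j=1}^l L_j\,\sigma_j(h)\,R_j=1\quad\text{for all }h\in H.
\end{equation}

Each of $R_j$ and $L_{j+1}$ depends on just one of the $2n$ variables
$a_i,b_i$. These two variables could coincide only if $i_j=i_{j+1}$ and
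$e_j=-e_{j+1}$, which does not happen in a reduced word. So, for any one
$j<l$, we can take $R_j=1$ and let $L_{j+1}$ range over $\sigma_{j+1}(H)$. By
(\ref{span}), the condition
$$p_jR_jL_{j+1}p_{j+1}\neq0$$
therefore defines a non-empty open subset of $H^{2n}$. Since $H^{2n}$ is
irreducible, we can fix the $a_i,b_i$ so that it holds for all $j<l$ at once.
Then $p_jR_jL_{j+1}$ maps the line $p_{j+1}V$ onto the line $p_jV$ for each
$j<l$, so
$$M=\prod_{j=1}^l L_j\,p_j\,R_j$$
has rank one.

On the other hand, the condition that $\prod_j L_jz_jR_j$ be a scalar
operator, possibly zero, is given by equations that are linear in each $z_j$.
It thus defines a closed subset of $\PP^l$. By (\ref{sandwich}) this subset
contains $\iota(H)$, and hence $Y$. So $M$ is a scalar operator of rank one,
and $\dim V=1$.
\end{proof}

The two propositions combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
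We saw in the introduction that a virtually solvable group has an identity,
which is in particular a probabilistic identity.

Conversely, let $w$ be a probabilistic identity of a finitely generated group
$\Gamma\le\GL_d(K)$, where we may take $K$ algebraically closed. By
Proposition~\ref{coset}, $w$ equals $1$ on some
$\Delta\gamma_1\times\cdots\times\Delta\gamma_n$ with $\Delta$ of finite
index in $\Gamma$. Let $G$ be the Zariski closure of $\Gamma$, and $H$ its
identity component. The closure of $\Delta$ has finite index in $G$, so it
contains $H$ by (b). Taking closures in one variable at a time, we find that
$w$ equals $1$ on $H\gamma_1\times\cdots\times H\gamma_n$. By
Proposition~\ref{solvable}, the finite index subgroup $\Gamma\cap H$ is
solvable.
\end{proof}

Proposition~\ref{solvable} needs no finite generation. So the last paragraph
also reproves Platonov's theorem on linear groups with an identity \cite{P},
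and its extension to coset identities \cite[Theorem~8.4]{BG}.

\section{Open problems}

Larsen and Shalev ask whether a probabilistic identity forces an identity in
every finitely generated residually finite group. As far as we know, this is
still open; see \cite{KOTVW,PV} for recent work. The two steps above
correspond to two halves of the question, neither of which is new.

\begin{prob}
\label{open1}
Must a finitely generated residually finite group with a probabilistic
identity have a coset identity?
\end{prob}

\begin{prob}
\label{open2}
Must a finitely generated residually finite group with a coset identity have
an identity?
\end{prob}

In Proposition~\ref{coset}, linearity served only to supply a chain
condition. The same proof answers Problem~\ref{open1} positively whenever,
for each $n$, the solution sets in $\widehat\Gamma^n$ of systems of word
equations with constants satisfy the descending chain condition. Our
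treatment of Problem~\ref{open2} for linear groups depends on the rank of an
operator, and we know of no substitute for it in general.

\end{document}
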